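# The Approximability of Persuasion with Limited Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian persuasion when the sender may use at most $k$ signals. Dughmi, Kempe and Qiang (2016) showed that the sender's optimal utility is NP-hard to approximate within any constant, which left the right approximation ratio open. We determine this ratio, including its leading constant. Suppose the receiver's payoff matrix has rank at most $d$, as it does when there are at most $d$ actions or at most $d$ states. A deterministic polynomial-time algorithm achieves ratio $(1+\epsilon)\ln d/\ln\ln d$, and ratio $(1-\epsilon)\ln d/\ln\ln d$ is NP-hard. We also determine, up to a constant factor, how much additional signals help. Finally, we show that the hardness persists when the actions have independent payoffs. One step of our algorithm resembles the robustification method that Cummings, Devanur, Huang and Wang (2020) introduced for price discrimination.

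## 1 Introduction

In Bayesian persuasion (Kamenica and Gentzkow, 2011), an informed sender commits to a rule for disclosing information in order to influence the action of a receiver. In many applications the rule must use a small vocabulary. A rating agency issues one of a few grades, and an online platform sorts its users into a limited number of market segments.

If the vocabulary is unlimited, a linear program (LP) finds an optimal rule. Dughmi, Kempe and Qiang (2016) showed that a limit of $k$ signals makes the problem NP-hard to approximate within any constant.

This leaves a wide gap. With $n$ actions, keeping the $k-1$ best signals of the unconstrained optimum loses a factor $O(n/k)$, and using the best single signal loses a factor $k$. We know of no earlier general guarantee that improves on the resulting $O(\sqrt n)$.

There is also a gap for actions with independent payoffs. Gradwohl, Hahn, Hoefer and Smorodinsky (2021) obtain a constant ratio there, but under an extra assumption: some optimal scheme gives the receiver, after every signal, at least the payoff of the action that is best under the prior.

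*This paper determines the approximation ratio of the general problem, and shows that independence alone does not allow a constant ratio.*

### 1.1 Model and Results

There is a set $\Theta$ of $N$ states with prior $\mu$, and there are $n$ actions. In state $\theta$, action $a$ pays $r_a(\theta)$ to the receiver and $s_a(\theta)\ge 0$ to the sender. All numbers are rational and written in binary. The interaction has three steps.

1. The sender commits to a *scheme with $k$ signals*, that is, functions $\phi_1,\dots,\phi_k:\Theta\to[0,1]$ that sum to one.
2. A state $\theta\sim\mu$ is drawn, and signal $i$ is sent with probability $\phi_i(\theta)$.
3. The receiver sees the signal and takes an action of highest posterior expected payoff, breaking ties in the sender's favor.

The *value* of a scheme is the sender's expected payoff, and $\mathrm{Opt}_k$ is the largest value with $k$ signals. A scheme has *ratio* $\rho$ if its value is at least $\mathrm{Opt}_k/\rho$. Let $d\ge2$ be an upper bound on the rank of the matrix $(r_a(\theta))$. We prove the following.

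**Explicit Priors:** Suppose the states are listed in the input. For every fixed $\epsilon>0$ and all large $d$, ratio $(1+\epsilon)\ln d/\ln\ln d$ is achievable in deterministic polynomial time. Ratio $(1-\epsilon)\ln d/\ln\ln d$ is NP-hard, even for $d=\max\{n,N\}$.

**Additional Signals:** Suppose the algorithm may use $\beta k$ signals and is still compared with $\mathrm{Opt}_k$. A ratio $\rho\ge2$ is achievable when $\beta\rho\ln\rho\ge C\ln d$ and is NP-hard when $\beta\rho\ln\rho\le c\ln d$, for absolute constants $C$ and $c$. A constant ratio therefore costs $\log_2\log d\pm O(1)$ additional bits of communication.

**Independent Actions:** Suppose the actions have independent payoffs and the input lists their marginal distributions. Ratio $(1-\epsilon)\ln n/\ln\ln n$ is NP-hard, even if each action has at most three possible payoffs. For this input model we prove only lower bounds, since our algorithm takes time polynomial in the number of states.

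### 1.2 Contributions to Algorithmic Information Design

Suppose we are handed a fractional solution that uses many signals, each to a small extent, and we sample $k-1$ of them. Some states will be claimed by too many sampled signals. Scaling all signals down by the largest load restores feasibility. This is randomized rounding (Raghavan and Thompson, 1987), and it loses about $\ln N/\ln\ln N$. The loss can be large, because $N$ may be exponential in $n$. Yet heavily loaded states are rare. *Can we simply remove them from the signals?*

We cannot. Optimal signals tend to leave the receiver indifferent, so removing a single rare state can change the receiver's action and destroy the whole value of a signal.

Cummings, Devanur, Huang and Wang (2020) meet the same fragility in market segmentation, where the perturbation comes from a seller with slightly wrong beliefs. Their answer is *robustification*. They give up a small fraction of each segment, shift the segment in a direction supplied by a structural lemma, and add counterbalancing segments that restore the prior.

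We handle the perturbation caused by rounding in a similar spirit, but by different means. The set of posteriors that induce an action may have empty interior, so a shift chosen in advance need not help. We instead hold an $\epsilon$ fraction of each signal in reserve and choose the shift after rounding. Our structural lemma shows that the reserve usually suffices if each state is overloaded with probability $O(\epsilon^2/d)$, however many states there are.

Our lower bounds come from a packing problem with a limit on the support of the solution. We show that persuasion can simulate this problem almost exactly, even with independent actions.

## 2 Fractional Model

The following example shows the obstacle that governs both our upper and our lower bounds.

**Example 1.** The state is a uniformly random function $g:\Gamma\to[q]$, where $|\Gamma|\ge q$. For each $\tau\in\Gamma$ and $i\in[q]$, consider the signal that is sent exactly when $g(\tau)=i$. The $q$ signals with the same $\tau$ are disjoint and can be used together. Any $q$ signals with distinct $\tau$'s share a state. If they are to keep their posteriors, they must be scaled by factors that sum to at most one, although the average load of a state is only one.

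**Simplex View.** Like Bergemann, Brooks and Morris (2015) and Cummings et al. (2020), we treat a scheme as a decomposition of the prior. A *signal* is any function $\psi:\Theta\to[0,1]$. It is *obedient for $a$* if
$$\mathbf E_\mu[\psi\cdot(r_a-r_b)]\ge0\quad\text{for all actions } b,$$
and its *value* is then $\mathbf E_\mu[\psi s_a]$. Obedience is preserved by sums and by nonnegative scaling.

**Lemma 2.1.**

(a) *If $\psi_1,\dots,\psi_{K-1}$ are obedient signals with $\sum_i\psi_i\le1$, then adding the counterbalancing signal $1-\sum_i\psi_i$ gives a scheme with $K$ signals whose value is at least the sum of their values.*

(b) *Every scheme with $K$ signals has the same value as a family $(\phi_a)_{a\in[n]}$ that sums to one, in which $\phi_a$ is obedient for $a$ and at most $K$ members are nonzero.*

*Proof.* For (a), ties favor the sender, and the added signal contributes a nonnegative amount. For (b), merge the signals that induce the same action. ∎

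We relax the limit on the number of signals with a variable $x_a$ for each action:
$$
\begin{aligned}
\max\quad&\textstyle\sum_a\mathbf E_\mu[\phi_as_a]\\
\text{s.t.}\quad&\mathbf E_\mu[\phi_a(r_a-r_b)]\ge0 &&\forall a,b,\\
&0\le\phi_a(\theta)\le x_a &&\forall a,\theta,\\
&\textstyle\sum_a\phi_a(\theta)\le1 &&\forall\theta,\\
&\textstyle\sum_ax_a=k.
\end{aligned}\tag{1}
$$
Its optimum $\mathrm{LP}$ is at least $\mathrm{Opt}_k$, by Lemma 2.1(b).

Given an optimal solution, let $\psi_a=\phi_a/x_a$ whenever $x_a>0$. This is a signal obedient for $a$, and we denote its value by $v_a$. If $a$ is drawn with probability $x_a/k$, then
$$\mathbf E_a[v_a]=\mathrm{LP}/k\qquad\text{and}\qquad \mathbf E_a[\psi_a(\theta)]\le1/k\ \text{ for every }\theta.\tag{2}$$

## 3 Explicit Model

### 3.1 Model and Results

In this section the input lists every state with its probability and payoffs. We begin with the impossibility result.

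**Theorem 3.1.** *Let $d=\max\{n,N\}$. The following hold even if the sender's payoff depends only on the action.*

(a) *For every fixed $\epsilon>0$, it is NP-hard to approximate $\mathrm{Opt}_k$ within $(1-\epsilon)\ln d/\ln\ln d$.*

(b) *There is an absolute constant $c>0$ with the following property. Let $\beta\ge1$ and $\rho\ge2$ be polynomial-time computable integer functions of $d$ with $\beta\rho\ln\rho\le c\ln d$ for all large $d$. Given an instance, $k$ and $v$, it is NP-hard to distinguish $\mathrm{Opt}_k\ge v$ from $\mathrm{Opt}_{\beta k}<v/\rho$.*

The next theorem matches both parts.

**Theorem 3.2.** *Suppose the receiver's payoff matrix has rank at most $d$. Each of the following schemes can be computed in deterministic polynomial time.*

(a) *For fixed $\epsilon>0$ and $d\ge d_0(\epsilon)$: a scheme with $k$ signals and ratio $(1+\epsilon)\ln d/\ln\ln d$.*

(b) *For integers $\beta\ge1$ and $\rho\ge2$ with $\beta\rho\ln\rho\ge C\ln d$, where $C$ is an absolute constant: a scheme with $\beta k$ signals and ratio $\rho$.*

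(c) *For $\epsilon\in(0,\frac12]$: a scheme with $O(k\epsilon^{-2}\log(d/\epsilon))$ signals and value at least $(1-\epsilon)\mathrm{Opt}_k$.*

*In (b) and (c), the running time is polynomial in the input size and in $\beta$, $\rho$ and $1/\epsilon$.*

### 3.2 Robustification: Motivation and Definition

Prior probability is the wrong measure of the damage caused by removing a state, since a rare state may carry very large payoffs. We therefore look for different weights, under which every light set of states is safe to remove.

**Definition 3.3 (Robustifying Weights).** Let $\psi$ be obedient for $a$ with value $v$. Weights $\lambda:\Theta\to\mathbb R_{\ge0}$ *robustify* $\psi$ if, for every $\epsilon\in(0,\frac12]$ and every $B\subseteq\Theta$ with $\lambda(B)\le\epsilon$, there is a signal $\psi'$ such that:

1. (Containment) $\psi'\le\psi$, and $\psi'$ vanishes on $B$;
2. (Obedience) $\psi'$ is obedient for $a$;
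3. (Value preservation) $\psi'$ has value $(1-\epsilon)v$.

We call $\psi'$ a *repair* of $\psi$.

### 3.3 Robustification: Algorithm

**Lemma 3.4.** *Every obedient signal has robustifying weights with $\lambda(\Theta)\le d+1$. The weights and the repairs can be computed in polynomial time.*

The weights come from the following structural lemma. It is the standard bound on total $\ell_1$ sensitivity (see Dasgupta et al., 2009; Langberg and Schulman, 2010). We include its short proof, which uses an Auerbach basis.

**Lemma 3.5.** *For a subspace $\mathcal L\subseteq\mathbb R^\Theta$, let $\lambda(\theta)=\max\{g(\theta):g\in\mathcal L,\ \|g\|_1\le1\}$. Then $\lambda(\Theta)\le\dim\mathcal L$.*

*Proof.* Among the bases of $\mathcal L$ contained in the unit $\ell_1$ ball, choose a basis $(g_j)$ of largest absolute determinant, with respect to any fixed coordinates on $\mathcal L$. By Cramer's rule, every $g\in\mathcal L$ in the unit ball has coefficients in $[-1,1]$ in this basis. Hence $\lambda(\theta)\le\sum_j|g_j(\theta)|$. Summing over $\theta$ gives the claim. ∎

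*Proof of Lemma 3.4.*

**Step 1: Choose the weights.** Let $\mathcal L$ consist of the pointwise products $\mu\psi f$ with $f\in\mathrm{span}(r_1,\dots,r_n,s_a)$. Its dimension is at most $d+1$. Take $\lambda$ from Lemma 3.5. Each $\lambda(\theta)$ is the optimum of an LP.

Suppose $\lambda(B)\le\epsilon$. Every $g\in\mathcal L$ then satisfies $\sum_{\theta\in B}|g(\theta)|\le\epsilon\|g\|_1$, and so $\sum_{\theta\notin B}|g(\theta)|\ge(1-\epsilon)\|g\|_1$. Therefore
$$(1-\epsilon)\sum_{\theta\in B}g(\theta)\le\epsilon\sum_{\theta\notin B}|g(\theta)|\qquad\text{for all }g\in\mathcal L.\tag{3}$$

**Step 2: Shift the signal.** We claim that some $\xi:\Theta\setminus B\to[-\epsilon,\epsilon]$ satisfies
$$\sum_{\theta\notin B}\xi(\theta)g(\theta)=(1-\epsilon)\sum_{\theta\in B}g(\theta)\qquad\text{for all }g\in\mathcal L.\tag{4}$$
As $\xi$ varies, the left side ranges over a compact convex set of linear functionals on $\mathcal L$. The largest value that these functionals take at $g$ is $\epsilon\sum_{\theta\notin B}|g(\theta)|$. If the functional on the right side were outside this set, a separating $g$ would violate (3). So $\xi$ exists, and an LP finds it.

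Let $\psi'=(1-\epsilon+\xi)\psi$ outside $B$, and $\psi'=0$ on $B$. Then $0\le\psi'\le\psi$. By (4), $\mathbf E_\mu[\psi'f]=(1-\epsilon)\mathbf E_\mu[\psi f]$ for each $f\in\{r_1,\dots,r_n,s_a\}$. This gives obedience and value preservation. ∎

### 3.4 Proof of Theorem 3.2: Optimize, Robustify, and Round

The case $k=1$ is trivial, so assume $k\ge2$. The algorithm takes a number of signals $K\ge k$ and rationals $\gamma>1$ and $\epsilon\in(0,\frac12]$. Let
$$\alpha=\frac{K-1}{k},\qquad T=\lceil\gamma\alpha\rceil+1,\qquad H(\gamma)=\gamma\ln\gamma-\gamma+1.$$

**Algorithm 1.**

1. Solve LP (1), and form the signals $\psi_a$ with values $v_a$.
2. Compute robustifying weights $\lambda_a$ for each $\psi_a$.
3. Choose actions $a_1,\dots,a_{K-1}$ for which
$$\Phi=\sum_{i=1}^{K-1}v_{a_i}\Big(1-\frac1\epsilon\sum_\theta\lambda_{a_i}(\theta)\,\gamma^{-T}\prod_{j=1}^{K-1}\big(1+(\gamma-1)\psi_{a_j}(\theta)\big)\Big)$$
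is at least its expectation under independent draws with probabilities $x_a/k$.
4. Let $B=\{\theta:\sum_j\psi_{a_j}(\theta)>T\}$. Discard each $i$ with $\lambda_{a_i}(B)>\epsilon$. For every other $i$, compute a repair $\psi_i'$ of $\psi_{a_i}$ that vanishes on $B$.
5. Return the signals $\psi'_i/T$ together with the counterbalancing signal.

Step 3 uses the method of conditional expectations (Raghavan, 1988). The function $\Phi$ is a sum of polynomially many products in which each factor depends on a single draw. Its conditional expectations can therefore be computed exactly.

**Lemma 3.6.** *Algorithm 1 returns a scheme with at most $K$ signals. If*
$$\alpha H(\gamma)\ge\ln\frac{d+1}{\epsilon^2},\tag{5}$$
*then its value is at least $(1-\epsilon)^2\,\mathrm{LP}/(\gamma+2/\alpha)$.*

*Proof.* The repairs vanish on $B$ and sum to at most $T$ elsewhere, so Lemma 2.1(a) applies.

By convexity, $1+(\gamma-1)y\ge\gamma^y$ for $y\in[0,1]$. Hence the product in $\Phi$ is at least $\gamma^T$ for every $\theta\in B$. The $i$-th term of $\Phi$ is thus at most $v_{a_i}(1-\lambda_{a_i}(B)/\epsilon)$. This is at most $v_{a_i}$, and it is at most zero if $i$ is discarded. So the returned scheme has value at least $(1-\epsilon)\Phi/T$.

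It remains to bound $\mathbf E[\Phi]$. Fix $i$ and $\theta$, and condition on $a_i$. The $i$-th factor of the product is at most $\gamma$. By (2), each other factor has expectation at most $1+(\gamma-1)/k$. So $\gamma^{-T}$ times the product has conditional expectation at most
$$\gamma^{1-T}e^{(\gamma-1)\alpha}\le e^{-\alpha H(\gamma)}\le\frac{\epsilon^2}{d+1}.$$
Since $\lambda_{a_i}(\Theta)\le d+1$, equation (2) gives $\mathbf E[\Phi]\ge(1-\epsilon)\alpha\,\mathrm{LP}$. The lemma follows from $T\le\gamma\alpha+2$. ∎

We now choose the parameters for the three parts of Theorem 3.2.

**Part (a).** If $k\le1/\epsilon$, we solve the problem exactly. By Lemma 2.1(b), it suffices to solve one LP for each set of at most $k$ actions.

Otherwise, take $K=k$, so that $\alpha\ge1-\epsilon$, and let $\gamma=\lceil(1+3\epsilon)\ln d/\ln\ln d\rceil$. Then $H(\gamma)=(1+3\epsilon-o(1))\ln d$. Since $(1-\epsilon)(1+3\epsilon)>1$, condition (5) holds for large $d$. The ratio is $(1+O(\epsilon))\ln d/\ln\ln d$, and we rescale $\epsilon$.

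**Part (b).** Take $K=\beta k$, $\gamma=3\rho/4$ and $\epsilon=1/20$. Then $\alpha\ge\beta/2$. The function $H(3\rho/4)/(\rho\ln\rho)$ is positive and continuous on $[2,\infty)$ and tends to $3/4$, so it is bounded away from zero. Thus (5) holds if $C$ is large enough.

A large $C$ also forces $\beta\rho\ge28$, since otherwise $\beta\rho\ln\rho<28\ln28$. Hence $2/\alpha\le\rho/7$, and the ratio is at most $(\frac34+\frac17)\rho/0.95^2<\rho$.

**Part (c).** Take $\gamma=1+\epsilon$, for which $H(\gamma)\ge\epsilon^2/3$. Take $K=O(k\epsilon^{-2}\log(d/\epsilon))$ with $\alpha\ge3\epsilon^{-2}\ln((d+1)/\epsilon^2)$. Then (5) holds and $2/\alpha\le\epsilon$. The value is at least $(1-4\epsilon)\mathrm{LP}$, and we rescale $\epsilon$. ∎

### 3.5 Proof of Theorem 3.1: Sparse Packing

A *set system* consists of items $1,\dots,p$ and sets $F_1,\dots,F_m\subseteq[p]$ whose union is $[p]$. Its *size* is $Z=p+m+\sum_f|F_f|$. A set $S$ of items is *conflict-free* if it meets each $F_f$ at most once. For any $S\subseteq[p]$, define
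$$\mathrm{Pack}(S)=\max\Big\{\sum_{a\in S}z_a\ :\ z\ge0,\ \sum_{a\in S\cap F_f}z_a\le1\ \text{ for all } f\Big\}.$$

The next lemma combines the NP-hard Label Cover problem with the sets of Example 1. Appendix A states the Label Cover problem and proves the lemma.

**Lemma 3.7.** *There is an absolute constant $c_0$ with the following property. Given a Label Cover instance of sufficiently large size $M$ and integers $2\le t,q\le\ln^2M$, one can construct a set system of size $Z\le M^{12}(c_0q)^t$ and an integer $\ell$ with $M\le\ell\le p$, in time polynomial in $M^{12}(c_0q)^t$, such that:*

1. *for a yes-instance, some conflict-free set has $\ell$ items;*
2. *for a no-instance, $\mathrm{Pack}(S)\le|S|/t+4\ell/q$ for every $S$.*

**Definition 3.8 (Embedding).** A persuasion instance *$\epsilon$-embeds* a set system if it has a distinguished action for each item, and:

1. (Completeness) $\mathrm{Opt}_{|S|+1}\ge|S|$ for every conflict-free $S$;
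2. (Soundness) every scheme has value at most $(1+\epsilon)\mathrm{Pack}(S)$, where $S$ is the set of items whose actions it induces with positive probability.

**Lemma 3.9.** *For rational $\epsilon\in(0,1]$, every set system of size $Z$ is $\epsilon$-embedded by an explicit instance with at most $Z$ states and at most $Z$ actions. The instance can be constructed in polynomial time, and the sender's payoff depends only on the action.*

*Proof.* The states are the indices $f\in[m]$, with the uniform prior. Each action is a point $y\in\mathbb R^m$ and pays the receiver $2y_f-\|y\|_2^2$ in state $f$. At posterior $x$, its expected payoff is $\|x\|_2^2-\|x-y\|_2^2$. So the receiver picks a point nearest to the posterior.

Let $J_a=\{f:a\in F_f\}$. The action for item $a$ is the uniform distribution $y^a$ on $J_a$, and it pays the sender $m/|J_a|$. For each $f\in J_a$ we add a guard action $y^a-(\epsilon/|J_a|)e_f$, which pays the sender zero.

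For completeness, let $S$ be conflict-free. The sets $J_a$ with $a\in S$ are disjoint. The indicator of $J_a$ is a signal with posterior $y^a$, so it is obedient for $y^a$ and has value one. Now apply Lemma 2.1(a).

For soundness, suppose $y^a$ is taken with probability $w_a>0$, and let $x^a$ be the posterior given this event. Comparing $y^a$ with its guards gives $x^a_f\ge(1-\epsilon/2)/|J_a|$ for all $f\in J_a$. Also $\sum_aw_ax_f^a\le1/m$ for each $f$. Hence $z_a=(1-\epsilon/2)\,w_am/|J_a|$ is feasible for $\mathrm{Pack}(S)$. The value of the scheme is $\sum_az_a/(1-\epsilon/2)\le(1+\epsilon)\mathrm{Pack}(S)$. ∎

*Proof of Theorem 3.1.* Compose Lemmas 3.7 and 3.9, and set $k=\ell+1$. A yes-instance gives $\mathrm{Opt}_k\ge\ell$. A no-instance gives
$$\mathrm{Opt}_K\le(1+\epsilon)\Big(\frac Kt+\frac{4\ell}q\Big)\qquad\text{for every }K.\tag{6}$$

**Part (a).** Take $t=\lceil\epsilon^{-1}\ln M/\ln\ln M\rceil$ and $q=\lceil4t/\epsilon\rceil$. Both are at most $\ln^2M$ for large $M$. We have
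$$\ln Z\le(12+\epsilon^{-1}+o(1))\ln M,$$
so the reduction takes polynomial time. Since $M\le d\le Z$, we also have $\ln d/\ln\ln d\le(1+13\epsilon)t$ for large $M$.

By (6), a no-instance has $\mathrm{Opt}_k\le(1+\epsilon)(1+2\epsilon)\ell/t$. The gap is therefore at least $(1-O(\epsilon))\ln d/\ln\ln d$, and we rescale $\epsilon$.

**Part (b).** Evaluate $\beta$ and $\rho$ at $d=M^{13}$. Take $\epsilon=1$, $t=16\beta\rho$ and $q=32\rho$. Then $t,q=O(\ln M)$ and $t\ln(c_0q)=O(\beta\rho\ln\rho)$. So $Z\le M^{13}$ if $c$ is small enough. Add strictly dominated actions until there are exactly $d$ actions.

Since $\beta k\le2\beta\ell$, inequality (6) gives $\mathrm{Opt}_{\beta k}\le\ell/(2\rho)$ for a no-instance. This proves the claim with $v=\ell$. ∎

## 4 Independent Model

In this model each action independently draws a *type*, which determines its payoffs to both players. The state is the vector of types. The input lists the types of each action with their probabilities.

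**Theorem 4.1.** *Both parts of Theorem 3.1 hold for independent instances, with $d=n$. They hold even if each action has at most three types and the sender's payoff depends only on the action. Moreover, it is NP-hard merely to list the actions induced by a scheme that attains the stated ratio.*

The last statement matters because an algorithm in this model might describe a scheme without being able to evaluate it.

### 4.1 Construction

Two features of independence make an embedding difficult. First, all signals compete against the same actions, so we cannot place guards around individual posteriors. We instead give the items increasing payoff levels and geometrically increasing probabilities. A competitor aimed at item $a$ then imposes nothing on later items and very little on earlier ones.

Second, a product prior has no obvious resource that a chosen set of items must share. We create one from an action that is almost always very attractive, and that can be offset only by a rare type with a very negative payoff.

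Fix a set system of size $n$ and a rational $\epsilon\in(0,1]$. Define
$$\kappa=\frac\epsilon6,\quad\eta=\frac{\kappa}{20n^2},\quad W_a=\eta^{m+p+2-a},\quad b_f=\eta^{m+p+1+f},\quad\sigma=\eta b_m,\quad G=\frac{2p}{\sigma}.$$
The table lists the $n$ actions and the receiver's payoffs. The *default* type of each action takes the remaining probability.

| Action | Type | Receiver's payoff | Probability |
|---|---|---|---|
| Item action $I_a$, for $a\in[p]$ | default | $0$ | |
| | high | $2a$ | $\eta$ |
| Demand action $D_{a,f}$, for $a\in F_f$ | default | $2a+1$ | |
| | low | $2a+1-W_a/b_f$ | $2b_f\eta^{f-m}$ |
| Capacity action $C_f$, for $f\in[m]$ | default | $G$ | |
| | zero | $0$ | $\eta$ |
| | credit | $-(1+5\kappa)Gb_f/\sigma$ | $\sigma$ |

The sender receives $1/W_a$ from $I_a$ and zero from every other action. All numbers have polynomial bit length.

**Lemma 4.2.** *This instance $\epsilon$-embeds the set system.*

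The proof is in Appendix B, and the idea is as follows. To induce $I_a$ with probability $z_aW_a$, a signal must place mass $z_ab_f$ on states where $D_{a,f}$ is low. Almost all of this mass must lie on states where some $C_j$ with $j\ge f$ has its default type. The credit types allow a total mass of about $b_f$ on such states, over all item signals together. This enforces the packing constraint of $F_f$.

For completeness we use a shift resembling that of Cummings et al. (2020). Each signal starts at one vertex of the simplex and moves slightly toward other vertices that make its competitors unattractive.

*Proof of Theorem 4.1.* Repeat the proof of Theorem 3.1 with Lemma 4.2 in place of Lemma 3.9. For padding, use actions with a single type and a very low receiver payoff.

Now suppose we are given the actions induced by a scheme that attains the stated ratio, and let $S$ be the items among them. We can compute $(1+\epsilon)\mathrm{Pack}(S)$ by an LP. For a yes-instance, soundness shows that it is at least $\ell$ divided by the ratio. For a no-instance, it is at most the right side of (6). These bounds separate the two cases. ∎

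## 5 Further Related Work

The closest works are those of Dughmi, Kempe and Qiang (2016) and Gradwohl et al. (2021). Theorem 3.1 strengthens the constant-factor hardness of the former. Theorem 4.1 shows that, unless $\mathrm P=\mathrm{NP}$, the constant ratio of the latter cannot be extended to all independent instances. Without a limit on signals, Dughmi and Xu (2016) showed that the exact optimal value for independent actions is #P-hard to compute.

Other work asks how much value a communication constraint destroys, rather than how well the constrained optimum can be computed. Aybas and Turkel (2020) bound the value of one more signal. Le Treust and Tomala (2019) study noisy channels. Bacchiocchi, Cesari and Colomboni (2026) compare interval schemes with unrestricted schemes for a one-dimensional state.

Lemma 3.7 borrows the partition systems of Feige (1998) and the list-agreement analysis used in set cover hardness (Feige, 1998; Moshkovitz, 2015). It uses them to force overlaps instead of uncovered elements. Related hardness results are known for packing integer programs (Chekuri and Khanna, 2004) and for directed congestion minimization (Chuzhoy et al., 2007), where the order $\log n/\log\log n$ also appears.

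## 6 Future Work

**Ratios Close to One.** Theorem 3.2(c) multiplies the number of signals by $O(\epsilon^{-2}\log(d/\epsilon))$. Theorem 3.1(b) shows that the factor $\log d$ is needed, but it does not address the dependence on $\epsilon$.

**Independent Actions with Moderate Numbers.** The instances of Section 4 have exponentially small probabilities and exponentially large payoffs. We do not know whether a constant ratio is possible when all numbers are written in unary.

## Appendix A: Missing Proofs in Section 3

A Label Cover instance consists of a bipartite multigraph $(U,V,E)$, alphabets $\Sigma$ and $\Gamma$, and a map $\pi_e:\Sigma\to\Gamma$ for each edge. A labeling assigns an element of $\Sigma$ to each $u\in U$ and an element of $\Gamma$ to each $v\in V$. It satisfies $e=(u,v)$ if $\pi_e$ maps the label of $u$ to the label of $v$.

The *value* of the instance is the largest fraction of edges that a labeling satisfies. Its *size* is $M=\max\{|U|,|V|,|E|,|\Sigma|,|\Gamma|\}$. We use two published results.

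**Theorem A.1** (Dinur and Steurer, 2014, building on Moshkovitz and Raz, 2010). *For every constant $A>0$, it is NP-hard to distinguish Label Cover instances of value one from those of value at most $(\ln M)^{-A}$.*

**Theorem A.2** (Naor, Schulman and Srinivasan, 1995). *For $t\le M$, there is a family $\mathcal H$ of $e^tt^{O(\log t)}\log M$ maps $[M]\to[t]$ such that every $t$-element subset of $[M]$ is mapped injectively by some member. It can be constructed deterministically in time polynomial in $M$ and this size bound.*

We fix $A=11$ and write $\delta=(\ln M)^{-11}$. The two cases of Theorem A.1 are the yes-instances and no-instances of Lemma 3.7.

### A.1 Proof of Lemma 3.7

**Normalization.** Discard isolated vertices. Replace each $u\in U$ by $M\deg(u)$ copies, each of which inherits all edges of $u$. A *random edge* of the new instance is a uniformly random old edge, attached to a uniformly random copy of its left endpoint.

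The value under this distribution is unchanged, because for any fixed labeling of $V$ the same label is best for all copies of a vertex. From now on $U$ denotes the set of copies, and $\ell=|U|$. Then $M\le\ell\le M^2$, and:

- the left endpoint of a random edge is uniform on $U$;
- every edge has probability at least $M^{-3}$;
- two independent random edges, conditioned on having right endpoint $v$, share their left endpoint with probability at most $1/M$.

**Tuples of Edges.** Fix a prime $P$ with $M^3\le P\le2M^3$. For each $v\in V$, fix a map $\omega_v$ from $\mathbb Z_P$ to the edges at $v$ under which an edge of conditional probability $\nu$ has $\lfloor P\nu\rfloor$ or $\lceil P\nu\rceil$ preimages. Since $P\nu\ge1$, a uniform residue maps to this edge with probability between $\nu/2$ and $2\nu$.

The *tuples at $v$* are the sequences $(e_1,\dots,e_q)$ with $e_i=\omega_v(x+iy)$, for $x,y\in\mathbb Z_P$. For uniform $x$ and $y$, the entries are pairwise independent. We write $u_i$ for the left endpoint of $e_i$.

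**Maps on Labels.** Regard $\Gamma$ as a subset of $[M]$. Let $\mathcal G$ consist of all compositions of a member of $\mathcal H$ with a map $[t]\to[q]$. Every assignment of values in $[q]$ to at most $t$ labels of $\Gamma$ extends to a member of $\mathcal G$. For an absolute constant $c_0$, we have $|\mathcal G|\le(c_0q)^t\ln M$.

**The Set System.** The items are the pairs $(u,s)\in U\times\Sigma$. There are two kinds of sets:

1. for each $u\in U$, the set $\{u\}\times\Sigma$;
2. for each $v\in V$, each tuple at $v$, and each $g\in\mathcal G$, the set
$$\{(u_i,s):\ i\in[q],\ s\in\Sigma,\ g(\pi_{e_i}(s))=i\}.$$

There are $p\le M^3$ items and $m\le M^2+4M^7|\mathcal G|\le M^8(c_0q)^t$ sets. Hence $Z\le3pm\le M^{12}(c_0q)^t$, and the construction takes time polynomial in this bound.

**Yes-Instances.** Take a labeling that satisfies every edge, and let $S$ pair each $u\in U$ with its label. Then $|S|=\ell$, and $S$ meets each set of the first kind once.

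Consider a set of the second kind, and let $\tau$ be the label of $v$. The labels of all the $u_i$ project to $\tau$. So the only item of $S$ in this set is the one at $u_{g(\tau)}$. Thus $S$ is conflict-free.

**No-Instances.** Let $z$ be feasible for $\mathrm{Pack}(S)$, extended by zero outside $S$. Call an item *heavy* if its weight exceeds $1/t$. The other items contribute at most $|S|/t$ in total.

Let $\Sigma_u$ be the set of labels of the heavy items at $u$, and let $h_u$ be their total weight. The sets of the first kind give $h_u\le1$ and $|\Sigma_u|<t$. It suffices to prove that $\sum_uh_u\le4\ell/q$.

Call a tuple *clean* if $u_1,\dots,u_q$ are distinct and the sets $\pi_{e_i}(\Sigma_{u_i})$ are pairwise disjoint.

*Claim 1. A clean tuple satisfies $\sum_ih_{u_i}\le1$.*

Take any collection of at most $t$ heavy items at $u_1,\dots,u_q$. For each item $(u_i,s)$ in it, assign the value $i$ to the label $\pi_{e_i}(s)$. This assignment is consistent because the tuple is clean, so it extends to some $g\in\mathcal G$. The collection therefore lies in one set of the system and has total weight at most one.

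Since $t$ heavy items would weigh more than one, there are fewer than $t$ heavy items at $u_1,\dots,u_q$. Applying the argument to all of them proves the claim.

*Claim 2. Let $v$ be the right endpoint of a random edge. A random tuple at $v$ fails to be clean with probability at most $4q^2t^2\delta$.*

Given $v$, draw edges $e=(u,v)$ and $e'=(u',v)$ independently from the exact conditional distribution. Let $\chi$ be the overall probability that $\pi_e(\Sigma_u)$ and $\pi_{e'}(\Sigma_{u'})$ intersect.

Consider the following random labeling. Each $u$ takes a uniform label from $\Sigma_u$. Independently, each $v$ draws an edge $e'=(u',v)$ from its conditional distribution and takes the projection of a uniform label from $\Sigma_{u'}$. An arbitrary label is used whenever the relevant set is empty. This labeling satisfies a random edge with probability at least $\chi/t^2$. Hence $\chi\le t^2\delta$.

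Two distinct positions of a random tuple take any given pair of edges with at most four times its exact probability. For large $M$ we have $1/M\le\delta$. A union bound over pairs of positions gives
$$\Pr[\text{not clean}]\le\binom q2\cdot4\Big(t^2\delta+\frac1M\Big)\le4q^2t^2\delta,$$
which proves the claim.

To finish, note that each $u_i$ takes every value in $U$ with probability at least $1/(2\ell)$, and that $\sum_ih_{u_i}\le q$ always holds. By the two claims,
$$\frac q{2\ell}\sum_uh_u\le\mathbf E\Big[\sum_ih_{u_i}\Big]\le1+4q^3t^2\delta\le2.$$
The last step uses $t,q\le\ln^2M$ and $\ln M\ge4$. Hence $\sum_uh_u\le4\ell/q$. ∎

## Appendix B: Missing Proofs in Section 4

We prove Lemma 4.2. The parameters satisfy
$$\kappa\le\tfrac16,\qquad b_{f+1}=\eta b_f,\qquad b_1\le\eta W_a,\qquad\sigma\le\eta b_f\le\eta^2,\qquad W_a/W_c=\eta^{c-a}.$$

### B.1 Soundness

Fix a scheme. Let $E_a$ be the event that the receiver takes $I_a$, let $E=\bigcup_aE_a$, and let $z_a=\Pr[E_a]/W_a$. The value of the scheme is $\sum_az_a$. Since $I_a$ never pays the receiver more than $2a$, obedience gives
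$$\mathbf E[\mathbf 1_{E_a}\,r_b]\le2a\Pr[E_a]\qquad\text{for every action }b.\tag{7}$$

Let $Y_{a,f}$ be the event that $D_{a,f}$ is low. Applying (7) to the action $D_{a,f}$ gives
$$\Pr[E_a\cap Y_{a,f}]\ge b_fz_a\qquad\text{for all }a\in F_f.\tag{8}$$

Let $X_f$ be the event that $C_f$ has its default type. Apply (7) to the action $C_f$ and sum over $a$. The credit type contributes at least $-(1+5\kappa)Gb_f$ in total, so
$$G\Pr[E\cap X_f]-(1+5\kappa)Gb_f\le2p.$$
Since $2p/G=\sigma\le\eta b_f$, we obtain
$$\Pr[E\cap X_f]\le(1+5\kappa+\eta)b_f.\tag{9}$$

Let $X_{\ge f}=\bigcup_{j\ge f}X_j$. By independence,
$$\Pr[Y_{a,f}\setminus X_{\ge f}]=2b_f\eta^{f-m}(\eta+\sigma)^{m-f+1}\le2\eta b_f(1+\eta)^m\le4\eta b_f.\tag{10}$$

The events $E_a$ are disjoint, so (8), (9) and (10) give
$$b_f\sum_{a\in F_f}z_a\le\Pr[E\cap X_{\ge f}]+4n\eta b_f\le\Big(\frac{1+5\kappa+\eta}{1-\eta}+4n\eta\Big)b_f\le(1+6\kappa)b_f.$$
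Thus $z/(1+\epsilon)$ is feasible for $\mathrm{Pack}(S)$, where $S$ is the support of $z$. This proves soundness.

### B.2 Completeness

Let $S$ be conflict-free. We construct an obedient signal of value at least one for each $a\in S$. We describe a signal $\psi$ by the masses $\mu(\theta)\psi(\theta)$ that it takes from the states.

**States.** Each default type has probability at least $1-2\eta$, and $1-2n\eta\ge1/(1+\kappa)$. So the probability of a state is at least $1/(1+\kappa)$ times the product of the probabilities of its non-default types. We use three kinds of states, in which every type not mentioned is default.

- In $\mathrm{base}(a)$, the action $I_a$ is high and every $C_j$ is zero. Its probability is at least $\eta^{m+1}/(1+\kappa)\ge W_a$.
- In $\mathrm{low}(c,f)$, for $c\in F_f$, the action $D_{c,f}$ is low and $C_j$ is zero for all $j>f$. Its probability is at least $2b_f/(1+\kappa)\ge(1+2\kappa)b_f$.
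- In $\mathrm{credit}(f)$, the action $C_f$ has its credit type. Its probability is at least $\sigma/(1+\kappa)$.

**Signals.** The signal for $a\in S$ takes mass $W_a$ from $\mathrm{base}(a)$. For each $f$ and each $c\in F_f$ with $c\ge a$, it takes mass
$$y(a,c,f)=\big(2(c-a)+1+\kappa\big)\eta^{c-a}b_f$$
from $\mathrm{low}(c,f)$. We set $y(a,c,f)=0$ for all other triples. From $\mathrm{credit}(f)$ it takes mass
$$u(a,f)=\frac{\sigma\,x(a,f)}{(1+5\kappa)b_f},\qquad\text{where}\quad x(a,f)=m\sigma+\sum_{j\ge f}\sum_cy(a,c,j).$$

**Feasibility.** Fix $f$. Since $S$ is conflict-free, at most one nonzero term $y(a,c,f)$ has $c=a$, and it equals $(1+\kappa)b_f$. Each of the at most $n^2$ other terms is at most $4\eta b_f$. Hence
$$\sum_{a\in S}\sum_cy(a,c,f)\le(1+2\kappa)b_f.$$
It follows that
$$\sum_{a\in S}x(a,f)\le n^2\sigma+\frac{(1+2\kappa)b_f}{1-\eta}\le(1+3\kappa)b_f,$$
and therefore
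$$\sum_{a\in S}u(a,f)\le\frac{1+3\kappa}{1+5\kappa}\,\sigma\le\frac{\sigma}{1+\kappa}.$$
So no state gives more mass than it has.

**Obedience.** Fix $a\in S$. The mass of its signal outside $\mathrm{base}(a)$ is at most $x(a,1)\le2b_1\le2\eta W_a$. Its total mass $w$ therefore satisfies
$$(2c+1)w\le(2c+1+\kappa)W_a\qquad\text{for every }c\in[p].$$
Weighted by the masses of this signal, the receiver's payoff from $I_a$ is $2aW_a$. We check that no other action pays more.

- Every other item action pays zero.
- A demand action $D_{c,f}$ with $c<a$ pays at most $(2c+1+\kappa)W_a<2aW_a$.
- A demand action $D_{c,f}$ with $c\ge a$ pays at most
$$(2c+1+\kappa)W_a-\frac{W_c}{b_f}\,y(a,c,f)=2aW_a.$$
- Among the states used, a capacity action $C_f$ has its default type only in $\mathrm{low}(c,j)$ with $j\ge f$ and in $\mathrm{credit}(j)$ with $j\ne f$. These carry mass at most $x(a,f)$. So $C_f$ pays at most
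$$G\,x(a,f)-\frac{(1+5\kappa)Gb_f}{\sigma}\,u(a,f)=0.$$

The signal is thus obedient for $I_a$, and its value is $w/W_a\ge1$. Lemma 2.1(a) gives $\mathrm{Opt}_{|S|+1}\ge|S|$. ∎
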